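\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Markov Chains on Equilateral Polygons]{Convergence Rates of the Crankshaft and Fold Algorithms for Equilateral Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

The crankshaft and fold algorithms are two classical Markov chains for sampling closed equilateral $n$-gons in $\R^3$. We prove that the first mixes in total variation in $\Theta(n\log n)$ steps, and that the second mixes in polynomial time. Both proofs adapt the two-phase non-Markovian coupling that Smith developed for Gibbs samplers on the simplex.

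\section{Introduction}

A random closed polygon with $n$ unit edges is the basic model of a ring polymer, and much of what is known about random knots comes from simulating it. The traditional simulations run a Markov chain that repeatedly rotates part of the polygon \cite{Kle88,Mil94,ACM11}. We ask how long these chains must be run. Error is measured by the \textit{total variation distance}
\[
\|\mu-\nu\|_{TV}=\sup_{H}|\mu(H)-\nu(H)|,
\]
and the \textit{mixing time} of a chain is the first $T$ at which the law $\mathcal L(X_T)$ is within $\frac14$ of stationarity for every starting point.

We record a polygon by its edge vectors, so the state space is
\[
\Pol_n=\{x\in(S^2)^n:\ x_1+\dots+x_n=0\}.
\]
The target $U_n$ is the law of $n$ independent uniform unit vectors conditioned to sum to zero. For $A\subset[n]$ let $w(x,A)=\sum_{i\in A}x_i$. Let $R_{A,\theta}x$ be the polygon obtained by rotating the edges in $A$ through the angle $\theta$ about $w(x,A)$. If $w(x,A)=0$, we use an axis perpendicular to $x_{\min A}$, chosen by any fixed measurable rule. Both chains have the form
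\begin{equation}\label{EqMove}
X_t=R_{A_t,\theta_t}X_{t-1},
\end{equation}
where $\theta_t$ is uniform on the circle, $A_t$ is uniform among the \textit{allowed sets}, and all choices are independent. Both are reversible for $U_n$.

Millett \cite{Mil94}, Kapovich and Millson \cite{KaMi96}, and Alvarado, Calvo and Millett \cite{ACM11} showed that such moves connect the space of polygons. Cantarella and Shonkwiler \cite{CaSh16} designed a different chain and proved it geometrically ergodic for each fixed $n$, and their coordinates led to the direct samplers of \cite{CDSU16,CSS24}. For the two classical chains we know of no earlier bound on the mixing time as a function of $n$.

In the \textit{crankshaft chain}, the allowed sets are all pairs $\{i,j\}$. This is the Gibbs sampler that resamples two edges given the others.

\begin{thm}[Convergence Rate for Crankshaft Rotations]\label{ThmCrank}
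There is an absolute constant $C$ such that the following holds for all sufficiently large $n$ and every $X_0\in\Pol_n$. For integers $k\ge1$ and $T\ge Ck\,n\log n$,
\[
\|\mathcal L(X_T)-U_n\|_{TV}\le n^{-k},
\]
and conversely, for $a>0$ and $T\le\frac12n(\log n-a)$,
\[
\|\mathcal L(X_T)-U_n\|_{TV}\ge1-2e^{-a}.
\]
\end{thm}

The proof follows the plan of Smith \cite{Smi11,Smi14}. Two copies of the chain are first brought very close together. Then the future updates are inspected, and the continuous update variables at certain marked times are perturbed so that the copies meet exactly. Pillai and Smith \cite{PiSm18,PiSm26} carried this plan to Kac's walk on $SO(n)$, and their perturbation of angles is the closest precedent for our second phase.

Those papers start from a contractive coupling, and we have none. The axis in \eqref{EqMove} depends on the state, so a common update can greatly increase the distance between two polygons. We use contraction of entropy instead. Blurring the starting point at a scale $e^{-\mathrm{poly}(n)}$ creates only polynomially much entropy, which is dissipated in $O(n\log n)$ steps. In that time the blur stays exponentially small, and this leaves room for exponential losses in the second phase.

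In the \textit{fold chain}, one picks two non-adjacent vertices and rotates one of the two arcs between them about their chord. The allowed sets are thus the $n(n-3)$ cyclic intervals with between $2$ and $n-2$ elements. (We use the names in \cite{ACM11}. Some authors call this move a crankshaft too.)

\begin{thm}[Convergence Rate for Folds]\label{ThmFold}
There is an absolute constant $C$ such that, for all sufficiently large $n$, every $X_0\in\Pol_n$, and integers $k\ge1$ and $T\ge Ck\,n^9\log^3n$,
\[
\|\mathcal L(X_T)-U_n\|_{TV}\le n^{-k}.
\]
Conversely, the lower bound of Theorem \ref{ThmCrank} also holds for this chain.
\end{thm}

Theorem \ref{ThmFold} does not determine the order of the mixing time, and we do not expect the exponent $9$ to be sharp. The constants in both theorems depend on a compactness argument and are not explicit.

\section{General Strategy and the Span Process}

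Throughout, $n$ is large, $|\cdot|$ is the Euclidean norm, and $C,c$ are positive constants that may change from line to line. They are absolute unless we say otherwise. We write $P$ for the transition kernel. Since $2\sup_x\|P^T(x,\cdot)-U_n\|_{TV}$ is submultiplicative and nonincreasing in $T$, it suffices for each upper bound to reach distance $O(n^{-2})$ in the time stated for $k=1$.

We will also need open chains of edges. Let $\sigma$ be the uniform law on $S^2$, and let $p_m$ be the density of a sum of $m$ independent samples from $\sigma$. Then $p_2(v)=1/(8\pi|v|)$ for $|v|<2$, and $p_m\le C$ for $m\geq3$. For $m\ge5$ and $|s|<m$, let $U_{m,s}$ be the law under which $x_1,\dots,x_{m-2}$ have density
\begin{equation}\label{EqDensity}
p_2(s-x_1-\dots-x_{m-2})/p_m(s)
\end{equation}
with respect to $\sigma^{m-2}$, and $(x_{m-1},x_m)$ is uniform on the circle of pairs that make the sum equal to $s$. This is the version of the conditional law given the sum that is weakly continuous in $s$. It is therefore exchangeable and invariant under rotations about $s$. Conditioning it on some edges gives a law of the same kind, and $U_n=U_{n,0}$.

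Let $E_Af(x)$ be the average of $f(R_{A,\theta}x)$ over $\theta$. This is an orthogonal projection in $L^2(U_{m,s})$. For a pair $A$, it is the conditional expectation given the other edges.

We begin with some elementary facts. Recall that for unit vectors, $|u\times v|$ is the sine of the angle between two lines and satisfies the triangle inequality.

\begin{lemma}[Single Rotations]\label{LemRot}\leavevmode
\begin{enumerate}
\item[(a)] If $Q$ is a trigonometric polynomial of degree at most $3$ and $\theta$ is uniform, then $\mathbb P[|Q(\theta)|<\eta\max|Q|]\le C\eta^{1/6}$.
\item[(b)] If $i,j,l$ are distinct, some rotation of $\{i,l\}$ makes $|x_i\times x_j|$ at least $|x_i-x_l|/4$.
\item[(c)] If $|x_1\times x_2|=\beta>0$, some rotation of $\{1,2\}$ or $\{2,3\}$ gives three of $x_1,\dots,x_4$ a determinant of modulus at least $\beta^2/100$. The rotated pair is linearly independent.
\item[(d)] If $x\in\Pol_n$ has $|x_i\times x_j|\ge\eta$ for some $i,j$, and $\delta\le1$, then the ball of radius $\delta$ about $x$ has $U_n$-measure at least $(\delta\eta/n)^{Cn}$.
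\end{enumerate}
\end{lemma}

\begin{proof}
(a) Factoring gives $|Q(\theta)|\ge\max|Q|\prod_j|e^{i\theta}-z_j|/(1+|z_j|)$, with at most six roots $z_j$. Each factor is below $\eta^{1/6}$ with probability at most $C\eta^{1/6}$.

(b) The edge $x_i$ travels on a circle of radius $r=|x_i-x_l|/2$. The set $\{y\in S^2:|y\times x_j|<r/2\}$ consists of two disjoint caps of diameter at most $r$, so it cannot contain this circle.

(c) Let $u$ be the unit axis of $\{1,2\}$. Rotating this pair can make $|\det(x_1,x_2,x_j)|$ equal to $\beta|u\times x_j|$. We are therefore done unless $|u\times x_3|$ and $|u\times x_4|$ are both below $\beta/100$. In that case, since $|u\times x_2|\ge\beta/2$, we have $\beta'=|x_2\times x_3|\ge0.49\beta$. The unit axis $u'$ of $\{2,3\}$ then satisfies $|u'\times x_4|\ge\beta'/2-\beta/50\ge\beta/5$, and we rotate $\{2,3\}$.

(d) Both $|x_i+x_j|$ and $|x_i-x_j|$ are at least $\eta$. If every other edge is moved by at most $c\delta^2\eta^2/n$, the polygon can still be closed, and a fraction $c\delta$ of the closing circle gives polygons within $\delta$ of $x$. The density \eqref{EqDensity} is at least $c$ on its support, and the bound follows.
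\end{proof}

Part (a) applies, during any one move, to each of the functions
\[
|x_i\times x_j|^2,\qquad \det(x_i,x_j,x_l),\qquad |w(x,B)|^2\quad(B\text{ a cyclic interval}).
\]
There are at most $n^3$ of these, up to sign. Let $\mathcal O$ be the event that each of the first $n^3$ moves leaves each function with modulus at least $n^{-50}$ times its maximum modulus over that rotation. For either chain and any starting point,
\begin{equation}\label{EqO}
\mathbb P[\mathcal O^c]\le Cn^{6-50/6}\le n^{-2}.
\end{equation}
In particular, on $\mathcal O$ none of these functions shrinks by more than a factor $n^{50}$ in one step.

We now define our replacement for the partition process of \cite{Smi11}. Let
\[
\mathcal T_x=\{v\in(\R^3)^n:\ v_i\perp x_i\text{ for all }i,\ \textstyle\sum_iv_i=0\}.
\]
Unless the edges are collinear, this is the tangent space at $x$, of dimension $D=2n-3$. Let $V_A(x)\in\mathcal T_x$ have $i$th entry $w(x,A)\times x_i$ for $i\in A$, and $0$ otherwise. The velocity of $R_{A,\theta}x$ at $\theta=0$ is $V_A(x)/|w(x,A)|$.

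\begin{lemma}[Spanning]\label{LemSpan}
If $|\det(x_a,x_b,x_c)|\ge\eta$, every unit vector $v\in\mathcal T_x$ is a combination of the vectors $V_A(x)$, over pairs $A$ meeting $\{a,b,c\}$, whose coefficients have total modulus at most $Cn\eta^{-3}$. The same bound holds using the allowed sets of the fold chain instead.
\end{lemma}

\begin{proof}
For $j\notin\{a,b,c\}$ write $v_j=y\times x_j$ with $|y|\le1$, and expand $y$ in the basis $x_a,x_b,x_c$. This removes $v_j$ using $V_{\{a,j\}},V_{\{b,j\}},V_{\{c,j\}}$, with coefficients at most $\eta^{-1}$. Next remove the entry at $a$ using $V_{\{a,b\}}$ and $V_{\{a,c\}}$, with coefficients at most $Cn\eta^{-2}$. The two remaining entries are opposite and are orthogonal to both $x_b$ and $x_c$. So what remains is a multiple of $V_{\{b,c\}}$, with coefficient at most $Cn\eta^{-3}$.

For folds, note that $V_A$ is the sum of $V_{\{i,j\}}$ over the pairs in $A$. If $A$ is a shortest cyclic interval with ends $i$ and $j$, then
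\[
V_{\{i,j\}}=V_A-V_{A\setminus\{i\}}-V_{A\setminus\{j\}}+V_{A\setminus\{i,j\}}.
\]
Each set on the right is allowed, or has at most one element and contributes zero.
\end{proof}

Fix $0<\eta\le n^{-2}$. Call $x$ \textit{regular} if $|w(x,A)|\ge\eta$ for all allowed $A$, and some three edges have determinant of modulus at least $\eta$. Along a run $Y_0,\dots,Y_T$ of regular states, the \textit{span process} $L_t\subset\mathcal T_{Y_t}$ starts from $L_0=\{0\}$. Time $t$ is \textit{marked} if $V_{A_t}(Y_{t-1})$ is at distance at least $\eta^4$ from $L_{t-1}$. We set
\[
L_t=\begin{cases}dR_{A_t,\theta_t}\big(L_{t-1}+\R V_{A_t}(Y_{t-1})\big)&\text{if $t$ is marked,}\\ dR_{A_t,\theta_t}(L_{t-1})&\text{otherwise.}\end{cases}
\]
Thus $L_t$ is the space of first-order errors that can be cancelled by changing the marked angles up to time $t$. A run is \textit{good} if all its states are regular and it has $D$ marked times.

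\begin{lemma}[Marked Times]\label{LemMark}
For the fold chain, the probability that $Y_0,\dots,Y_T$ are regular but the run is not good is at most $2ne^{-T/n^2}$. For the crankshaft chain, the probability that all triples of edges in $Y_0,\dots,Y_T$ have determinant of modulus at least $\eta$, but the run is not good, is at most $2ne^{-T/(3n)}$.
\end{lemma}

\begin{proof}
Consider either family of vectors in Lemma \ref{LemSpan}, and a subspace $L\subset\mathcal T_x$. We claim that at least $D-\dim L$ members of the family are at distance at least $\eta^4$ from $L$. Otherwise some unit $v\in\mathcal T_x$ is orthogonal to $L$ and to all such members. Pairing $v$ with its expansion gives $1\le Cn\eta^{-3}\eta^4$, which is false.

For folds, time $t$ is therefore marked with conditional probability at least $(D-\dim L_{t-1})/n^2$. For the crankshaft chain, the assumption implies regularity, since $|x_i+x_j|\ge|x_i\times x_j|$. We can generate $A_t$ by choosing a uniform triple and then one of the $3n-6$ pairs meeting it, so the conditional probability is at least $(D-\dim L_{t-1})/(3n)$. Hence the expectation of $D-\dim L_t$, restricted to the event that the assumption has held so far, decays at the stated rate. Markov's inequality finishes the proof.
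\end{proof}

\begin{lemma}[Final Coupling]\label{LemFinal}
There is an absolute constant $C_0$ such that, for either chain, if $T\ge n$ and $x,y\in\Pol_n$ satisfy $|x-y|\le\eta^{C_0T}$, then
\[
\|P^T(x,\cdot)-P^T(y,\cdot)\|_{TV}\le\mathbb P[\text{the run from $y$ is not good}]+n^{-2}.
\]
\end{lemma}

\begin{proof}
Both copies use the same sets $A_1,\dots,A_T$, which we reveal in advance. Let $\Phi(y,\theta)$ be the endpoint of the run from $y$ with angles $\theta=(\theta_1,\dots,\theta_T)$. The same formula makes sense for starting points in $(\R^3)^n$.

Suppose that $\theta^*$ gives a good run from $y$, with set of marked times $J$ and endpoint $z$. Let $\Pi$ be the orthogonal projection onto $\mathcal T_z$, and let $B:\R^J\to\mathcal T_z$ be the derivative of $\Phi$ in the marked angles at $(y,\theta^*)$. With $M=\eta^{-C_1T}$ and $C_1$ a large absolute constant, we claim:
\begin{enumerate}
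\item[(i)] the first two derivatives of $\Phi$ have norm at most $M$ within distance $M^{-1}$ of $(y,\theta^*)$;
\item[(ii)] $\|B^{-1}\|\le M$;
\item[(iii)] $\Pi$ is injective on the part of $\Pol_n$ within distance $M^{-1}$ of $z$.
\end{enumerate}

A move whose axis $w$ has length at least $\eta/2$ has first and second derivatives bounded by $\eta^{-C}$, and so does its inverse. The chain rule gives (i). For (ii), follow the derivative of $Y_t$ in the marked angles. At a marked time we append a column of norm at most $\sqrt n$, at distance at least $\eta^4/n$ from the span of the earlier columns. At every time we then multiply by $dR_{A_t,\theta_t}$. Each operation reduces the minimum of $1$ and the least singular value by a factor of at most $\eta^{-C}$.

For (iii), let $Sv=((\ip{v_i}{z_i})_i,\sum_iv_i)$, so that $\ker S=\mathcal T_z$. Its adjoint satisfies
\[
|S^*(\lambda,u)|^2=\sum_i|\lambda_iz_i+u|^2\ge\sum_i|u\times z_i|^2\ge\eta^2|u|^2/2
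\]
and $|\lambda|\le|S^*(\lambda,u)|+\sqrt n|u|$. So $|Sv|\ge c\eta n^{-1/2}|v|$ whenever $\Pi v=0$. If $v=z'-z''$ for polygons $z',z''$ within $M^{-1}$ of $z$, then $v_i\perp z_i'+z_i''$ and $\sum_iv_i=0$, which gives $|Sv|\le M^{-1}|v|$. Thus $\Pi v=0$ forces $v=0$.

Now divide the torus of angles into equal cubes with side between $M^{-5}$ and $2M^{-5}$. Reveal the cube containing the angles of the run from $y$. The run from $x$ will use a uniform point of the same cube, so it has the correct law. If the cube contains no good $\theta^*$, choose that point independently. Otherwise fix a good $\theta^*$ in the cube and define, for $x'\in\{x,y\}$,
\[
G_{x'}(\theta)=\big(B^{-1}\Pi\Phi(x',\theta),\ (\theta_t)_{t\notin J}\big).
\]
Take $C_0=9C_1$, so that $|x-y|\le M^{-9}$. By (i) and (ii), the derivative of the first component in the marked angles is within $M^{-2}$ of the identity on the cube. So $G_x$ and $G_y$ are injective there, with Jacobians of modulus $1+O(nM^{-2})$. Also $|G_x-G_y|\le M^{-7}$.

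If $\theta$ is at distance more than $2M^{-7}$ from the boundary of the cube, the contraction mapping theorem gives $\theta'$ in the cube with $G_x(\theta')=G_y(\theta)$. It differs from $\theta$ only at marked times, and $\Phi(x,\theta')=\Phi(y,\theta)$ by (iii). The map $\theta\mapsto\theta'$ is injective, has Jacobian $1+O(nM^{-2})$, and is defined on all but a fraction $O(TM^{-2})$ of the cube. Two uniform points of the cube can therefore be coupled to be related by this map, except with probability $O(TM^{-2})\le n^{-2}$.
\end{proof}

\section{Contraction for Crankshaft Rotations}

For bounded $f\ge0$ and $U=U_{m,s}$, write
\[
\Ent(f)=U(f\log f)-U(f)\log U(f).
\]
Let $\ent_A(f)$ be the same functional for the conditional law of the edges in $A$ given the others, and let $\Ent_A(f)=U(\ent_A(f))$. We will use the entropy inequality: if $U(f)=1$, then $U(fg)\le\Ent(f)+\log U(e^g)$. The goal of this section is the following estimate.

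\begin{lemma}[Entropy Contraction]\label{LemEnt}
Under $U_n$, every bounded $f\ge0$ satisfies
\begin{equation}\label{EqEnt}
\Ent(f)\le Cn\avg_{|A|=2}\Ent_A(f).
\end{equation}
Consequently the crankshaft chain satisfies $\Ent(Pf)\le(1-c/n)\Ent(f)$.
\end{lemma}

The proof is an induction on the number of edges, like those used for spectral gaps of collision processes in \cite{CCL03,Cap08}. The next lemma is the base case.

\begin{lemma}[Short Chains]\label{LemShort}
For each $m\ge64$ there is $C_m<\infty$ such that $\Ent(f)\le C_m\sum_{|A|=2}\Ent_A(f)$ under $U_{m,s}$, for all $|s|\le m/4$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $m$, but not on $s$. Let $\mathcal K=\{x\in(S^2)^m:|\sum_ix_i|\le m/4\}$ and $W(x)=\min_{i\ne j}|x_i\times x_j|$.

\textit{Step 1: smoothing.} Consider the following fixed sequence of moves, with independent uniform angles. For each ordered pair $(i,j)$, make a sweep that rotates $\{i,l\}$ for each $l\notin\{i,j\}$ in turn. Then, for $j=1,\dots,m-2$, rotate $\{j,m-1\}$ and then $\{j,m\}$. Finally rotate $\{m-1,m\}$. Let $K$ be the resulting kernel, a product of projections $E_A$. We claim that for $x\in\mathcal K$ with sum $s$, and measurable $H$,
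\begin{equation}\label{EqSmall}
K(x,H)\le C\,U(H)^c.
\end{equation}

In the sweep for $(i,j)$, some move has $|x_i-x_l|\ge1/(4m)$ when it is made. Otherwise all edges except $x_j$ were within $1/4$ of $x_i$ when the sweep began, which is impossible in $\mathcal K$. Let $\eta\in(0,1)$. By parts (a) and (b) of Lemma \ref{LemRot}, outside an event of probability $C\eta^{1/6}$ we have $W\ge c\eta^C$ at all times after the sweeps.

Given the sweeps, the map from the next $2(m-2)$ angles to the final values of $x_1,\dots,x_{m-2}$ has block triangular derivative. To compute the $j$th diagonal block, write $(e,a,b)$ for $(x_j,x_{m-1},x_m)$ after the first of its two moves, and $(e',a,b')$ after the second. The sum $e'+a+b'$ does not depend on these two angles and $|b'|=1$, so $\ip{b'}{\partial e'+\partial a}=0$. Here $\partial_1a=(e\times a)/|e+a|$ and $\partial_2a=0$, while $|\partial_2e'|=|e-b|/2$. The block therefore has Jacobian at least
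\[
|\partial_2e'|\,|\ip{b'}{\partial_1e'}|\ge\tfrac14|e-b|\,|\ip{b'}{e\times a}|.
\]
Let $2\alpha$ be the angle between $e$ and $b$. As the second angle varies, $b'$ travels on a circle of radius $\sin\alpha$. Since $e\times a$ is orthogonal to $e$, its projection on the plane of that circle has length at least $|e\times a|\cos\alpha$. So $\max|\ip{b'}{e\times a}|\ge W^2/2$.

By Lemma \ref{LemRot}(a) again, the full Jacobian is at least $c\eta^C$ outside an event of probability $C\eta^{1/6}$. Where the axes are nonzero, the map is semialgebraic of bounded complexity in the sines and cosines of the angles. Each point therefore has at most $C$ preimages with nonzero Jacobian. The area formula, \eqref{EqDensity} and the final move give
\[
K(x,H)\le C\eta^{1/6}+C\eta^{-C}U(H).
\]
Optimizing over $\eta$ proves \eqref{EqSmall}. Integrating \eqref{EqSmall} over the level sets of $|F|$, we find an even integer $p$, depending only on $m$, with
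\begin{equation}\label{EqBounded}
\|KF\|_\infty\le C\|F\|_p.
\end{equation}

\textit{Step 2: a uniform spectral gap.} Let $\mathcal M_s$ be the manifold of non-collinear configurations with sum $s$. Kapovich and Millson \cite{KaMi96} identify the space of non-collinear polygons with given side lengths, modulo rotations, with the quotient by $PSL_2(\mathbb C)$ of the stable weighted configurations on $S^2$. These configurations form the complement of finitely many diagonals in a power of $S^2$, which is connected. Applying this with an extra side of length $|s|$ when $s\neq0$, and using that $SO(2)$ and $SO(3)$ are connected, shows that $\mathcal M_s$ is connected.

Call two points of $\mathcal M_s$ equivalent if they are joined by rotations of linearly independent pairs. At a non-coplanar point $z$, Lemma \ref{LemSpan}, whose proof does not use that the sum is zero, provides $2m-3$ pairs whose angles are local coordinates near $z$. By Lemma \ref{LemRot}(c), every point of $\mathcal M_s$ is one move from a non-coplanar point. So the equivalence classes are open, and there is only one.

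Let $x,y\in\mathcal M_s$, and join both to the same non-coplanar $z$ by paths of equal length, padding with zero angles. By the inverse function theorem with parameters, the $(2m-3)$-step laws from any two points near $z$ with equal sums have overlap bounded below. From points near $x$ or $y$, the chain reaches this neighborhood of $z$ with probability bounded below. Hence there are $N$ and $c$ such that
\begin{equation}\label{EqDoeblin}
\|P^N(x',\cdot)-P^N(y',\cdot)\|_{TV}\le1-c
\end{equation}
for all $x',y'\in(S^2)^m$ near $x,y$ with equal sums.

Every point of $\mathcal K$ has two edges at distance at least $1/2$. By Lemma \ref{LemRot}(a,b), one step takes it with probability at least $c$ into a fixed compact set of non-collinear configurations. By compactness, \eqref{EqDoeblin} holds with a single $N$ and $c$ for all $x',y'\in\mathcal K$ with equal sums. Since $P$ is reversible, it follows that
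\[
\|u\|_2^2\le C\sum_{|A|=2}\|u-E_Au\|_2^2\qquad\text{whenever }U(u)=0.
\]
Let $u=u_0,u_1,\dots$ be the successive images of $u$ under the projections making up $K$. Then $\|u\|_2^2-\|Ku\|_2^2=\sum_t\|u_t-u_{t-1}\|_2^2$. Every pair $A$ occurs in $K$, so $\|u-E_Au\|_2\le\sum_t\|u_t-u_{t-1}\|_2$. We conclude that $\|Ku\|_2\le(1-c)\|u\|_2$.

\textit{Step 3: entropy.} We first deduce hypercontractivity, by an argument going back to Glimm \cite{Gli68}. Fix a small $\epsilon>0$. By Step 2, interpolation between $L^2$ and $L^\infty$, and \eqref{EqBounded}, some power $K'$ of $K$ satisfies
\[
\|K'u\|_2\le\epsilon\|u\|_2,\qquad\|K'u\|_\infty\le\epsilon\|u\|_p
\]
for all $u$ of mean zero. For real $t$ we have $(1+t)^{2p}\le1+2pt+C(t^2+t^{2p})$ and $(1+t)^p\ge1+pt+c(t^2+t^p)$. So for $\epsilon$ small enough,
\[
U\big((1+K'u)^{2p}\big)\le\big(1+c\|u\|_2^2+c\|u\|_p^p\big)^2\le U\big((1+u)^p\big)^2.
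\]
That is, $\|K'F\|_{2p}\le\|F\|_p$ for $F\ge0$.

By homogeneity and approximation, assume that $U(f)=1$ and that $f$ is bounded below. The conditional entropy inequality gives
\[
U(f\log F)\le\Ent_A(f)+U(f\log E_AF).
\]
Apply this once for each factor of $K'$, starting from $F=f^{1/p}$:
\[
\tfrac1p\Ent(f)\le C\sum_{|A|=2}\Ent_A(f)+U\big(f\log K'f^{1/p}\big).
\]
Since $\|K'f^{1/p}\|_{2p}\le1$, the entropy inequality bounds the last term by $\frac1{2p}\Ent(f)$. The lemma follows.
\end{proof}

For the inductive step, we need entropy to be almost subadditive over single edges. As in Carlen, Lieb and Loss \cite{CLL04}, we prove the dual inequality.

\begin{lemma}[Subadditivity]\label{LemSub}
Let $m$ be large, $|s|\le2m^{2/3}$, $\epsilon=m^{-1/10}$ and $q=1+\epsilon$. Let $\nu$ be the law of one edge under $U=U_{m,s}$. For all $G_1,\dots,G_m\ge0$,
\begin{equation}\label{EqBL}
U\Big(\prod_jG_j(x_j)\Big)\le\prod_j\|G_j\|_{L^q(\nu)}.
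\end{equation}
Consequently $\sum_j\Ent(U(f\mid x_j))\le q\,\Ent(f)$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{EqBL} and the entropy inequality, on normalizing $U(f)=1$ and taking $G_j=U(f\mid x_j)^{1/q}$. By approximation, we may prove \eqref{EqBL} for continuous $G_j$.

Let $\rho$ be the exponential tilt of $\sigma$ with mean $s/m$. Then $U$ is also $\rho^m$ conditioned on the sum. The tilt parameter tends to zero, so the covariance $\Sigma$ of $\rho$ is uniformly nondegenerate. The function $\phi(\xi)=\rho(e^{i\ip{\xi}{x-s/m}})$ satisfies the standard uniform bounds $|\phi(\xi)|\le e^{-c\min(|\xi|^2,1)}$, $|\phi(\xi)|\le C/|\xi|$, and
\begin{equation}\label{EqGauss}
\phi(\xi)^m=e^{-m\ip{\xi}{\Sigma\xi}/2}\big(1+O(m|\xi|^3)\big)\qquad(|\xi|\le m^{-1/3}).
\end{equation}
In particular $I=\int_{\R^3}\phi^m\,d\xi$ is of order $m^{-3/2}$. By Fourier inversion,
\begin{equation}\label{EqMarg}
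\frac{d\nu}{d\rho}(x)-1=\frac1I\int\phi^{m-1}\big(e^{i\ip{\xi}{x-s/m}}-\phi\big)\,d\xi=O(1/m).
\end{equation}
Indeed, the bracket is $i\ip{\xi}{x-s/m}+O(|\xi|^2)$, and its linear part integrates to zero against the Gaussian term.

Normalize so that $\nu(G_j)=1$, and put
\[
t_j=\nu(|G_j-1|),\qquad\tau^2=\sum_jt_j^2,\qquad R=\sum_j\log\|G_j\|_q.
\]
By the inequalities of Jensen and Pinsker,
\[
\log\|G_j\|_q\ge\tfrac\epsilon q\,\nu(G_j\log G_j)\ge\epsilon t_j^2/4,
\]
so $R\ge\epsilon\tau^2/4$. Let $\phi_j(\xi)=\rho(G_je^{i\ip{\xi}{x-s/m}})$. The left side of \eqref{EqBL} is $Z=I^{-1}\int\prod_j\phi_j$, and we must show that $Z\le e^R$.

The Stein--Tomas theorem \cite{Ste93} states that $\|\widehat{G\sigma}\|_{L^4(\R^3)}\le C\|G\|_{L^2(\sigma)}$. Interpolating with the trivial $L^1\to L^\infty$ bound gives
\[
\|\phi_j\|_r\le C\|G_j\|_q,\qquad r=\lceil2q/\epsilon\rceil.
\]
Also $|\phi_j|\le1+C/m$ by \eqref{EqMarg}. Applying H\"older's inequality to the $r$ factors with smallest $\|G_j\|_q$, we get $Z\le C^rm^{3/2}e^{rR/m}$. This is at most $e^R$ unless $R\le C/\epsilon$. We may therefore assume that $R\le Cm^{1/10}$, and hence that $\tau\le Cm^{1/10}$.

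Put $\Delta_j=\phi_j-\phi$. Since $\nu(G_j-1)=0$, we have $\int\phi^{m-1}\Delta_j=0$. So $Z-1=I^{-1}\int\Psi$, where
\begin{align*}
\Psi&=\prod_j(\phi+\Delta_j)-\phi^m-\phi^{m-1}\sum_j\Delta_j\\
&=\int_0^1(1-z)\sum_{j\ne k}\Delta_j\Delta_k\prod_{l\ne j,k}(\phi+z\Delta_l)\,dz.
\end{align*}

Let $\xi_0=m^{-12/25}$, and consider first $|\xi|>\xi_0$. At least $m/2$ indices $l$ have $\log\|G_l\|_q\le2R/m$, and so have $\|G_l\|_q\le2$ and $t_l=o(1)$. For these, $\phi+z\Delta_l$ is the transform of a positive measure of mass $1+O(1/m)$ that is within $o(1)$ of $\rho$ in total variation. Thus
\[
|\phi+z\Delta_l|\le(1+C/m)e^{-c\min(|\xi|^2,1)}.
\]
On $|\xi|>1$ we reserve $r$ of these factors for H\"older's inequality. Since $\sum_j|\Delta_j|\le C\sqrt m\,\tau$, we obtain
\[
\int_{|\xi|>\xi_0}|\Psi|\le Cm\tau^2\big(e^{-cm^{1/25}}+C^re^{-cm}\big)\le\tau^2m^{-2}.
\]

For $|\xi|\le\xi_0$, \eqref{EqMarg} and Taylor's formula give $\Delta_j/\phi=i\ip{b_j}{\xi}+O(t_j\xi_0^2)$, with real vectors $b_j$ of length $O(t_j)$. Let $y=\sum_j\ip{b_j}{\xi}$. Then $|y|\le C\tau m^{1/50}$, and
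\[
\sum_j\Delta_j/\phi=iy+O(\tau m^{-23/50}),\qquad\sum_j|\Delta_j/\phi|^2=O(\tau^2m^{-24/25}).
\]
Both error terms are $o(1)$. Using also \eqref{EqGauss} and $|e^{iy}-1-iy|\le y^2/2$, we find
\begin{align*}
\Psi&=\phi^m\big(e^{iy}-1-iy+O(\tau^2m^{-11/25})\big)\\
&=e^{-m\ip{\xi}{\Sigma\xi}/2}\big(e^{iy}-1-iy+O(\tau^2m^{-2/5})\big).
\end{align*}
The real part of $e^{iy}-1-iy$ is at most zero. Therefore
\[
Z\le1+C\tau^2m^{-2/5}\le1+\epsilon\tau^2/4\le e^R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemEnt}]
Let $\kappa_m$ be the least constant such that
\[
\Ent(f)\le\kappa_m\,m\avg_{|A|=2}\Ent_A(f)
\]
under $U_{m,s}$ for all $|s|\le m^{2/3}$. By Lemma \ref{LemShort}, $\kappa_m<\infty$ for $m\ge64$. Let $m$ be large, $k=\lceil m/2\rceil$, and $U(f)=1$.

Starting from $B_m=[m]$, obtain $B_{l-1}$ from $B_l$ by deleting a uniform element. Let $\mathcal G_l$ be the event that $|w(x,B_j)|\le2j^{2/3}$ for all $l\le j\le m$. In $\mathcal G_k$, require also that $|w(x,B_k)|\le k^{2/3}$. Given the sets, $\mathcal G_l$ depends only on the edges outside $B_l$.

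For each fixed $x$, the vector $w(x,B_j)$ has mean $js/m$. This has length at most $j^{2/3}$, and at most $0.8k^{2/3}$ when $j=k$. Hoeffding's inequality for sampling without replacement \cite{Hoe63} gives
\begin{equation}\label{EqHoeff}
\sup_x\mathbb P[\mathcal G_k^c\mid x]\le Cme^{-cm^{1/3}}.
\end{equation}

Let $a_l=\mathbb E[\mathbf 1_{\mathcal G_l}\ent_{B_l}(f)]$, averaging over the sets and over $x\sim U$. Then $a_m=\Ent(f)$. On $\mathcal G_l$, Lemma \ref{LemSub} and the chain rule for entropy show that deleting one element retains, on average, at least a fraction $1-(1+l^{-1/10})/l$ of $\ent_{B_l}(f)$.

To account for leaving the events $\mathcal G_l$, put $h=f\log f-f+1$. Then $h\ge0$, $U(h)=\Ent(f)$, and $\ent_B(f)$ is at most the conditional mean of $h$ given the edges outside $B$. Hence
\[
a_{l-1}\ge\Big(1-\frac{1+l^{-1/10}}l\Big)a_l-\mathbb E\big[\mathbf 1_{\mathcal G_l\setminus\mathcal G_{l-1}}h\big].
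\]
Because \eqref{EqHoeff} holds for every $x$, the subtracted terms sum to at most $Cme^{-cm^{1/3}}\Ent(f)$. Iterating gives
\[
a_k\ge\frac km\big(1-Cm^{-1/10}\big)\Ent(f).
\]
On the other hand, $a_k\le\kappa_k\,k\avg_{|A|=2}\Ent_A(f)$. Thus $\kappa_m\le(1+Cm^{-1/10})\kappa_{\lceil m/2\rceil}$ for large $m$, and so $\kappa_m$ is bounded. This proves \eqref{EqEnt}. Finally, by convexity,
\[
\Ent(Pf)\le\avg_{|A|=2}\Ent(E_Af)=\Ent(f)-\avg_{|A|=2}\Ent_A(f).\qedhere
\]
\end{proof}

\section{Coupling for Crankshaft Rotations}

Started from a point, the chain has infinite relative entropy at every finite time, so Lemma \ref{LemEnt} cannot be applied to it directly. We apply it to a blurred copy. First we check that the axes do not become too short.

\begin{lemma}[Largeness]\label{LemLarge}
Let $T_0=\lceil8n\log n\rceil$. From any starting point, with probability at least $1-2n^{-2}$, all distinct edges of $X_t$ satisfy $|x_i\times x_j|\ge e^{-n^2}$ for all $T_0\le t\le n^{3/2}$.
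\end{lemma}

\begin{proof}
Fix $i\ne j$. The nonnegative numbers $1+\ip{x_i}{x_l}$, $l\in[n]$, have mean $1$. So at least $n/3$ indices $l$ have $\ip{x_i}{x_l}\le\frac12$, that is, $|x_i-x_l|\ge1$. At each step we choose such a pair $\{i,l\}$ with $l\ne j$ with probability at least $1/(2n)$. Except with probability $n^{-2}$, this has happened for all $i,j$ by time $T_0$. If $\mathcal O$ also occurs, Lemma \ref{LemRot}(b) gives $|x_i\times x_j|^2\ge n^{-50t}/16$ at each time $t$ in the stated range. Now use \eqref{EqO}.
\end{proof}

\begin{lemma}[Closeness]\label{LemClose}
There is $T_1\le Cn\log n$ such that, from any starting point, $X_{T_1}$ can be coupled with $Y\sim U_n$ so that
\[
\mathbb P\big[|X_{T_1}-Y|>e^{-n^4}\big]\le3n^{-2}.
\]
\end{lemma}

\begin{proof}
If $X_{T_0}$ satisfies the bound in Lemma \ref{LemLarge}, draw $Z_{T_0}$ from $U_n$ conditioned on the ball of radius $e^{-2n^4}$ about $X_{T_0}$. Otherwise draw it from $U_n$. From then on, give $Z$ the same sets and angles as $X$.

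By Lemma \ref{LemRot}(d), the law of $Z_{T_0}$ has density at most $e^{Cn^5}$, and so has relative entropy at most $Cn^5$. By Lemma \ref{LemEnt} and Pinsker's inequality, there is $T_1\le Cn\log n$ for which $Z_{T_1}$ can be coupled to equal some $Y\sim U_n$, except with probability $n^{-2}$.

On the event in Lemma \ref{LemLarge}, every axis used by $X$ between times $T_0$ and $T_1$ has length at least $e^{-n^2}$. Each step therefore multiplies $|X_t-Z_t|$ by at most $Ce^{n^2}$. The product of these factors is less than $e^{n^4}$.
\end{proof}

We can now finish the upper bound. Run the chain from $Y$ for $T_2=\lceil9n\log n\rceil$ steps, and take $\eta=n^{-7}$ in the span process. Under $U_n$, any three edges have density at most $\sup p_{n-3}/p_n(0)\le C$ with respect to $\sigma^3$, by the local central limit theorem. Their determinant therefore has modulus below $\eta$ with probability at most $C\eta$. By stationarity and Lemma \ref{LemMark}, the run from $Y$ fails to be good with probability at most
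\[
Cn^3T_2\eta+2ne^{-T_2/(3n)}=O(n^{-2}).
\]
Since $e^{-n^4}\le\eta^{C_0T_2}$, we may average Lemma \ref{LemFinal} over the coupling in Lemma \ref{LemClose}. This gives $\|\mathcal L(X_{T_1+T_2})-U_n\|_{TV}=O(n^{-2})$, and proves the upper bound in Theorem \ref{ThmCrank}.

\section{Lower Bounds for Crankshaft Rotations}\label{SecLower}

Let $N$ count the indices that lie in none of $A_1,\dots,A_T$. If $N>0$, some edge of $X_T$ equals its starting value, and this event has $U_n$-measure zero. For $T\le\frac12n(\log n-a)$,
\[
\mathbb E[N]=n(1-2/n)^T\ge e^a/2.
\]
One step misses two given indices with probability $\frac{(n-2)(n-3)}{n(n-1)}\le(1-2/n)^2$, so $\mathrm{Var}(N)\le\mathbb E[N]$. Chebyshev's inequality gives $\mathbb P[N=0]\le2e^{-a}$, which completes the proof of Theorem \ref{ThmCrank}.

\section{Contraction and Folds}

For folds we prove contraction in $L^2$. The argument is a comparison along paths of swaps, as in Sasada's treatment of nearest-neighbor collision processes \cite{Sas13}.

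\begin{lemma}[$L^2$ Contraction]\label{LemGap}
If $U_n(f)=0$, the fold chain satisfies $\|Pf\|_2\le(1-cn^{-4})\|f\|_2$.
\end{lemma}

\begin{proof}
We may take $f$ bounded. Applying \eqref{EqEnt} to $1+\epsilon f$ and letting $\epsilon\to0$ gives
\[
\|f\|_2^2\le Cn\avg_{|A|=2}\|f-E_Af\|_2^2.
\]
Let $d_l=\|f-E_{\{l,l+1\}}f\|_2$, with indices modulo $n$. Rotating a pair through the angle $\pi$ swaps its two edges. So the swap of $l$ and $l+1$ fixes $E_{\{l,l+1\}}f$, and moves $f$ by at most $2d_l$ in $L^2$. For $i<j$, the operator $E_{\{i,j\}}$ is the conjugate of $E_{\{i,i+1\}}$ by the product of the adjacent swaps that carry $j$ to $i+1$. Hence $\|f-E_{\{i,j\}}f\|_2\le2\sum_ld_l$, and
\[
\|f\|_2^2\le Cn^2\sum_ld_l^2\le Cn^4\ip{f}{f-Pf}.
\]
The last step holds because each set $\{l,l+1\}$ is chosen with probability at least $n^{-2}$. As an average of orthogonal projections, $P$ is positive semidefinite, and the lemma follows.
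\end{proof}

\section{Coupling for Folds}

A spectral gap acts too slowly for the blurred copy to stay close while it mixes. We therefore reverse the two phases: the chain is first coupled exactly to its blurred copy, which then converges. This requires regularity from an arbitrary starting point. Let $T_0=\lceil4n^2\log n\rceil$.

\begin{lemma}[Largeness for Folds]\label{LemLargeFold}
Let $\eta=n^{-CT_0}$, with $C$ a large absolute constant. From any starting point, with probability $1-O(n^{-2})$, the state $X_t$ is regular for all $2T_0\le t\le3T_0$.
\end{lemma}

\begin{proof}
We work on $\mathcal O$. Each allowed set has probability at least $n^{-2}$. So if some suitable set is available at every step, the chance of never choosing one in $T_0$ steps is at most $n^{-4}$. Let $\alpha(x)=\max_{i,j}|x_i\times x_j|$.

Since the polygon closes, there is always an $l$ with $|x_l-x_{l+1}|\ge1/n$. Except with probability $n^{-4}$, such a pair is rotated by time $T_0$. Lemma \ref{LemRot}(b) then gives $\alpha(X_t)\ge n^{-CT_0}$ for $T_0\le t\le3T_0$.

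By the triangle inequality, there is always an $l$ with $|x_l\times x_{l+1}|\ge\alpha/n$. By Lemma \ref{LemRot}(c), some allowed rotation makes a determinant have modulus at least $\alpha^2/(100n^2)$.

Next fix an allowed set $B$, and let $\gamma=\alpha/(10n)$. We claim that some allowed rotation makes $|w(x,B)|\ge\gamma$. We may assume that $|w(x,B)|<\gamma$. Let $A_1$ be a nonempty proper final segment of $B$, and let $A_2$ be a nonempty proper initial segment of $B^c$. Then $A_1\cup A_2$ is allowed, and rotating it moves $w(x,B)$ on a circle of radius at least $|w(x,A_1)\times w(x,A_2)|/n$. If the claim fails, all these cross products have length at most $\gamma n$. The same bound holds when a segment is empty or is all of $B$ or $B^c$. Each edge is a difference of two segment sums, so $|x_i\times x_j|\le4\gamma n$ for $i\in B$ and $j\notin B$. The triangle inequality gives $\alpha\le8\gamma n$, a contradiction.

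There are at most $n^2$ requirements here, one for a determinant and one for each $B$. Except with probability $n^{-2}$, a suitable set is chosen for each of them between times $T_0$ and $2T_0$. On $\mathcal O$, the corresponding quantities then stay above $n^{-CT_0}$ until time $3T_0$.
\end{proof}

We now prove Theorem \ref{ThmFold}. By Lemmas \ref{LemLargeFold} and \ref{LemMark}, the run $X_{2T_0},\dots,X_{3T_0}$ is good with probability $1-O(n^{-2})$. Put $\delta=\eta^{C_0T_0}$, so that $\log(1/\delta)=O(n^4\log^3n)$. If $X_{2T_0}$ is regular, draw $Z$ from $U_n$ conditioned on the ball of radius $\delta$ about $X_{2T_0}$. Otherwise draw it from $U_n$. Let $\mu$ be the law of $Z$. Lemma \ref{LemFinal} gives
\[
\|\mathcal L(X_{3T_0})-\mu P^{T_0}\|_{TV}=O(n^{-2}).
\]
By Lemma \ref{LemRot}(d), $\mu$ has density at most $\exp(Cn^5\log^3n)$. So Lemma \ref{LemGap} yields
\[
\|\mathcal L(X_{3T_0+t})-U_n\|_{TV}\le O(n^{-2})+\exp\big(Cn^5\log^3n-ctn^{-4}\big).
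\]
Taking $t$ to be a large multiple of $n^9\log^3n$ proves the upper bound.

For the lower bound, the angle at a vertex can change only when that vertex is an endpoint of the chosen chord. The event that some angle equals its starting value has $U_n$-measure zero. One step misses a given vertex with probability $1-2/n$, and misses two given vertices with probability at most
\[
1-\frac4n+\frac2{n(n-3)}\le\Big(1-\frac2n\Big)^2.
\]
The calculation in Section \ref{SecLower} therefore applies to the number of vertices that have never been chosen, and gives the same bound.

\end{document}
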